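\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pd}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathsf H}
\newcommand{\EE}{\mathsf E}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title[The inverse source problem for the Navier--Stokes equations]{On breaking the gauge in the inverse source problem for the Navier--Stokes equations with one boundary measurement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of the body force acting on an incompressible viscous fluid, and of the flow itself, from boundary measurements. The force is an arbitrary smooth function of time and space. For the Stokes equations a gauge symmetry makes this impossible, however many experiments are performed.

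We show that the convective term of the Navier--Stokes equations breaks the symmetry. We construct one boundary input, supported on an arbitrarily small patch, whose response on that patch determines the fluid domain and the velocity everywhere in it. The constitutive law may be unknown, anisotropic, nonlinear and time-dependent. The same measurement determines the force up to a gradient, provided that the law is known or is given by an unknown shear-dependent viscosity. The results hold in all dimensions $n\geq2$ and use no initial or interior data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We take up the following question: ``Can the force that drives a viscous fluid, and the motion it produces, be found by stirring the fluid through a small part of the boundary and recording the stress there?'' This is an inverse source problem for the Navier--Stokes equations in which the source depends on all the variables.

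We first set up the model. Fix $T>0$ and $n\geq2$, and let $\Omega\subset\R^n$ be a bounded connected open set with smooth boundary and outward unit normal $\nu$. Put
$$Q:=(0,T)\times\Omega,\qquad \Sigma:=(0,T)\times\pd\Omega.$$
We write $\mathbb S$ for the space of symmetric trace-free $n\times n$ matrices and $Du:=\frac12(\nabla u+\nabla u^T)$. The fluid is described by a dissipation potential $W=W(t,x,E)\in C^\infty(\overline Q\times\mathbb S)$ such that
\begin{equation}\label{ell}
\pd_E^2W(t,x,E)\ \text{is positive definite on }\mathbb S\text{ at every }(t,x,E).
\end{equation}
Its viscous stress is $S:=\pd_EW$. The choice $W=\mu(t,x)|E|^2$ gives the Newtonian stress $S=2\mu E$. Under a force $F\in C^\infty(\overline Q;\R^n)$, the velocity $u$ and the pressure $p$ satisfy
\begin{equation}\label{NS}
\begin{cases}
\pd_tu+u\cdot\nabla u-\dv S(t,x,Du)+\nabla p=F&\text{in }Q,\\
\dv u=0&\text{in }Q.
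\end{cases}
\end{equation}
The total stress is $\sigma:=S(t,x,Du)-pI$, and $\sigma\nu$ is the traction. Let $\Gamma\subset\pd\Omega$ be a nonempty open set, on which the velocity can be prescribed.
\begin{itemize}
\item \textbf{Inverse problem (IP):} Do the velocity and the traction on $(0,T)\times\Gamma$ determine the force $F$ and the flow $u$?
\end{itemize}
Physically, (IP) asks for an image of a flow inside an opaque container, and of whatever sustains it, obtained by purely mechanical means at one opening.

Inverse source problems for fluids have been studied under structural assumptions on the force. For the linearized equations, \cite{CIPY,IY2} recover a spatially varying factor of the source from the velocity in a subdomain together with the velocity in all of $\Omega$ at one instant. Time-dependent sources for the Stokes system are considered in \cite{BGKN}, and \cite{NN} computes the initial velocity when a time-independent force is unknown. A second line of work takes the force to be known and recovers the medium. The viscosity of stationary flows is determined from full boundary data in \cite{HLW,LW,LUW,IY1}, immersed bodies are determined in \cite{ACFKO}, and \cite{KOZ} recovers a Riemannian manifold from prescribed interior sources. We know of no published result that determines a general force $F(t,x)$, or the flow it generates, even from infinitely many measurements on the whole boundary. The obstacle is a gauge symmetry.

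\begin{example}\label{ex}
Let $S=2\mu E$, and let $\varphi\in C_c^\infty(Q;\R^n)$ be nonzero and divergence free. If $(u,p)$ solves \eqref{NS}, then $(u+\varphi,p)$ has the same initial and boundary data and solves \eqref{NS} with the force
\begin{equation}\label{gauge}
F_\varphi=F+\pd_t\varphi-\dv(2\mu D\varphi)+\big[u\cdot\nabla\varphi+\varphi\cdot\nabla u+\varphi\cdot\nabla\varphi\big].
\end{equation}
By uniqueness for the initial boundary value problem, $F_\varphi-F$ is not a gradient. There are two consequences.
\begin{itemize}
\item[(i)] For the Stokes equations the bracket is absent and $F_\varphi$ does not depend on $u$. No family of boundary experiments distinguishes $F_\varphi$ from $F$.
\item[(ii)] For the Navier--Stokes equations, $F_\varphi$ is smooth whenever $u$ is. One experiment with a smooth solution therefore never determines a smooth force.
\end{itemize}
\end{example}

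Kian, Liimatainen and Lin \cite{KLL} showed how a symmetry of this kind can be broken for reaction-diffusion equations; see \cite{LL} for the elliptic case. Their idea is to linearize at a solution that is not known. The source disappears from the linearized equation, while the unknown solution enters its coefficients. If these coefficients can be recovered and they determine the solution, the gauge function has to vanish. For instance, the source in $\pd_tu-\Delta u+u^2=F$ is determined by the Dirichlet-to-Neumann map because the linearized potential is $2u$. Guided by this idea, we split (IP) in two.
\begin{itemize}
\item \textbf{Inverse problem (IP1):} Do the measurements determine the flow $u$?
\item \textbf{Inverse problem (IP2):} Do they determine $F$, up to the gradients that can be absorbed in the pressure?
\end{itemize}
We answer both questions affirmatively, using a single experiment. In accordance with Example \ref{ex}(ii), the input has only finitely many derivatives.

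\section{Main results}

\subsection{Preliminary properties}\label{sec_prelim}
Only the part of the domain near $\Gamma$ is assumed to be known. Fix an open set $\mathcal U\subset\R^n$ and a domain $\Omega_*$ as above such that $\Omega_*\cap\mathcal U$ is connected and $\Gamma:=\pd\Omega_*\cap\mathcal U$ is nonempty. The set $\mathcal U$ may be arbitrarily small.

\begin{definition}
A \emph{configuration} consists of a bounded connected smooth domain $\Omega$ with $\Omega\cap\mathcal U=\Omega_*\cap\mathcal U$, a potential $W$ satisfying \eqref{ell}, a force $F$, and a solution $(u^0,p^0)$ of \eqref{NS} that is smooth on $\overline Q$.
\end{definition}

The undisturbed flow $u^0$ need not be small, and its initial and boundary values are arbitrary. We probe it by solving \eqref{NS} with
\begin{equation}\label{bc}
u=u^0+f\ \text{ on }\Sigma,\qquad u(0,\cdot)=u^0(0,\cdot).
\end{equation}
The spatial profiles of the input $f$ are taken in
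$$\mathcal G:=\Big\{g\in C_c^\infty(\Gamma;\R^n):\ \int_\Gamma g\cdot\nu=0\Big\},$$
and are extended by zero to $\pd\Omega$.

We now construct the input. Set $\ell:=n+8$ and $N:=2\ell+5$. Choose $\eta\in C_c^\infty(0,1)$ such that $\rho:=\eta^{(N+1)}$ satisfies
\begin{equation}\label{kappa}
\kappa_0:=\int_0^1\rho(s)\rho(1-s)\,ds\neq0,\qquad \kappa_1:=\int_0^1\rho'(s)\rho(1-s)\,ds\neq0.
\end{equation}
A small nonzero translate of a bump function symmetric about $1/2$ will do. Indeed, $N+1$ is even, so for the symmetric bump $\rho*\rho$ has a nondegenerate positive maximum at $1$.

Let $\mathcal G_0\subset\mathcal G$ be countable and dense for the $C^1$ norm. Let $(t_k,g_k,g_k')_{k\geq1}$ be a sequence in which every element of $(\mathbb Q\cap(0,T))\times\mathcal G_0\times\mathcal G_0$ occurs infinitely often. Starting from $\delta_0=1/2$, choose $\delta_k>0$ with
\begin{equation}\label{delta}
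\delta_k\leq\delta_{k-1}^{\,k},\qquad t_k+2\delta_k^{3/4}<T,\qquad \norm{g_k}_{C^{2\ell+2}}+\norm{g_k'}_{C^{2\ell+2}}\leq\delta_k^{-1}.
\end{equation}
With $t_k':=t_k+\delta_k^{3/4}$, the input is the sum of pairs of pulses
\begin{equation}\label{input}
f_*:=\sum_{k\geq1}f_k,\qquad f_k:=\delta_k^N\Big[\rho\Big(\frac{t-t_k}{\delta_k}\Big)g_k(x)+\rho\Big(\frac{t-t_k'}{\delta_k}\Big)g_k'(x)\Big].
\end{equation}
It depends only on $\Gamma$ and $T$. We show in Section \ref{sec_forward} that each configuration has an $\eps_0>0$ such that \eqref{NS}, \eqref{bc} with $f=\eps f_*$ has a unique classical solution for $0<\eps<\eps_0$. The pressure is unique up to a function of $t$.

\subsection{Resolution of (IP1)}

\begin{Thm}\label{t1}
For $j=1,2$, let $(\Omega_j,W_j,F_j,u_j^0,p_j^0)$ be a configuration, and let $\eps>0$ be smaller than both constants $\eps_0$. Let $(u_j,p_j)$ solve \eqref{NS}, \eqref{bc} with $f=\eps f_*$, and let $\sigma_j$ be its stress. Suppose that, for a nonempty open interval $J\subset(0,T)$ and some function $c$,
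\begin{equation}\label{data}
u_1=u_2\quad\text{and}\quad \sigma_1\nu-\sigma_2\nu=c(t)\nu\qquad\text{on }J\times\Gamma.
\end{equation}
Then $\Omega_1=\Omega_2=:\Omega$ and $u_1=u_2$ in $J\times\Omega$.
\end{Thm}

No relation between $W_1$ and $W_2$ is assumed. The flow is thus determined without any knowledge of the rheology.

\subsection{Breaking the gauge in the sense of (IP2)}

\begin{Thm}\label{t2}
Under the assumptions of Theorem \ref{t1}, suppose that $W_1=W_2$. Then there is a smooth function $\pi$ such that
\begin{equation}\label{force}
F_1-F_2=\nabla\pi\ \text{ in }J\times\Omega,\qquad \pi=0\ \text{ on }J\times\Gamma.
\end{equation}
\end{Thm}

The law may also be unknown, if it belongs to the usual class of generalized Newtonian fluids.

\begin{Thm}\label{t3}
Under the assumptions of Theorem \ref{t1}, suppose that $S_j(t,x,E)=2\mu_j(t,x,|E|^2)E$ with $\mu_j$ smooth, $j=1,2$. Write $u=u_1=u_2$. Then
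$$\mu_1(t,x,|Du|^2)=\mu_2(t,x,|Du|^2)\quad\text{in }J\times\Omega,$$
and \eqref{force} holds.
\end{Thm}

\begin{remark}
The conclusion \eqref{force} is optimal, since $(F+\nabla\pi,p+\pi)$ produces the same data as $(F,p)$. Some condition on the law is needed in order to recover the force. Indeed, for $\Theta\in C_c^\infty(Q;\mathbb S)$, the pair $(W+\Theta:E,\,F-\dv\Theta)$ produces the same solutions as $(W,F)$.
\end{remark}

\subsection{Comments about our results}
Compared with \cite{CIPY,IY2,BGKN,NN}, the force in Theorems \ref{t2} and \ref{t3} has no special structure, and nothing is measured in the interior. The domain, the initial velocity and the wall velocity outside $\Gamma$ are all unknown. What we require in exchange is the freedom to choose the input. By Example \ref{ex}, the theorems fail for the Stokes equations, and the limited regularity of the input is essential. We prove uniqueness only and make no claim about stability.

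The plan of the proof is that of \cite{KLL}: linearize at the unknown solution and read that solution off the linearized equation. In \cite{KLL} the second step uses geometric optics solutions, whose remainders are controlled by the energy method of \cite{Fe}. We also rely on energy estimates, but incompressibility changes the special solutions. A short pulse sets the whole fluid in motion at once as a potential flow $\nabla h$, and viscosity acts mainly in a thin boundary layer. The main viscous contribution to the response is large and unknown. However, it is reciprocal, that is, unchanged when input and output are exchanged. Convection is not reciprocal. Exchanging two pulses leaves, up to boundary terms, the integral of the vorticity against $\nabla h\wedge\nabla h'$.

It then remains to prove a denseness result for such products with local data. Its proof follows the scheme of Dos Santos Ferreira, Kenig, Sj\"ostrand and Uhlmann \cite{DKSU}, namely a Kelvin transform and a continuation argument. We replace their analytic microlocal step by a moment estimate and a support theorem. Related denseness results are found in \cite{CF,BLU}. The boundary layer corrector is Kato's \cite{Ka}, and the proof of time regularity uses Angenent's parameter trick \cite{An}. The idea of encoding countably many experiments in one input appears, for time-independent media, in \cite{CY,HLO}. Here the experiments are separated by their time scales, which allows the unknowns to vary freely in time.

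\subsection{Outline of the paper}
Section \ref{sec_forward} treats the forward problem and extracts linearized responses from the measurement. In Section \ref{sec_t1} we prove Theorem \ref{t1}, assuming two propositions that are established in Sections \ref{sec_asym} and \ref{sec_dense}. Section \ref{sec_force} contains the proofs of Theorems \ref{t2} and \ref{t3}. Appendix \ref{app} shows that the two pulses of a pair do not interfere.

\section{The forward problem and linearization}\label{sec_forward}
We fix a configuration throughout this section.

\subsection{Well-posedness near the undisturbed flow}
For an integer $m\geq 0$, let $X^m$ be the space of fields on $(-\infty,T)\times\Omega$ that vanish for $t<0$ and satisfy $\pd_t^i\pd_x^\beta z\in L^2$ for $2i+|\beta|\leq2m$. Since $\ell=n+8$, the space $X^\ell$ embeds in $C^8(\overline Q)$ and is a Banach algebra. Composition with a smooth function that vanishes at $z=0$ is a smooth map on it. We set
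$$X:=\{z\in X^{\ell+1}:\dv z=0\},\qquad V:=\{y\in H_0^1(\Omega;\R^n):\dv y=0\}.$$

We use the classical theory of the generalized Stokes system; see \cite{So,BP}, and \cite{GM} for the stationary estimates. Let $\bar u\in C^1(\overline Q)$ be divergence free, and let $\HH\in C^1(\overline Q)$ be a field of symmetric, uniformly positive operators on $\mathbb S$. Put
\begin{equation}\label{L}
Lv:=-\dv(\HH Dv)+\bar u\cdot\nabla v+v\cdot\nabla\bar u.
\end{equation}
For $G\in L^2(Q)$, the problem $\pd_tv+Lv+\nabla q=G$, $\dv v=0$, with zero initial and boundary values, has a unique solution, and
\begin{equation}\label{maxreg}
\norm{\pd_tv}_{L^2(Q)}+\norm{v}_{L^2(0,T;H^2(\Omega))}\leq C\norm{G}_{L^2(Q)}.
\end{equation}
The constant depends only on $\Omega$, $T$, the lower bound of $\HH$ and the $C^1$ norms of $\HH$ and $\bar u$. If the coefficients are smooth and $G\in X^\ell$, then $v\in X^{\ell+1}$. (One tests with $\pd_tv$, applies the stationary estimates, and differentiates in time.) The \emph{linearized equation at} $\bar u$ is this system with $G=0$ and $\HH=\pd_E^2W(t,x,D\bar u)$. It does not contain $F$.

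\begin{prop}\label{p_fwd}
There is a ball $\mathbb B\subset X$ centered at $0$ with the following properties. For $e\in\mathbb B$, the problem \eqref{NS}, \eqref{bc} with $f=e|_\Sigma$ has a unique classical solution $u_e\in u^0+X$. The map $e\mapsto u_e-u^0$ is smooth, and it is bounded on $\mathbb B$ together with its first two derivatives. Its derivative in the direction $\dot e$ solves the linearized equation at $u_e$ with boundary value $\dot e|_\Sigma$. If $e\in\mathbb B$ is smooth on $(-\infty,T]\times\overline\Omega$, then
\begin{equation}\label{tame}
\max_{i\leq N+1}\norm{\pd_t^i(u_e-u^0)}_X\leq C\Big(1+\max_{i\leq N+1}\norm{\pd_t^ie}_X\Big)^{N+1}.
\end{equation}
\end{prop}

\begin{proof}
Extend $W$ and $u^0$ smoothly to $t\in\R$, keeping $\dv u^0=0$. Let $S_s$ and $u_s^0$ denote $S$ and $u^0$ evaluated at time $t-s$. Let $X_0:=\{y\in X:y|_\Sigma=0\}$ and let $\mathbb P$ be the Leray projection. With $z=e+y$, define
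\begin{multline*}
\mathcal F(s,e,y):=\mathbb P\Big[\pd_tz+u_s^0\cdot\nabla z+z\cdot\nabla u_s^0+z\cdot\nabla z\\
-\dv\big(S_s(Du_s^0+Dz)-S_s(Du_s^0)\big)\Big].
\end{multline*}
This is a smooth map $\R\times X\times X_0\to\mathbb PX^\ell$ that vanishes at the origin. By the linear theory, $\pd_y\mathcal F(0,0,0)$ is an isomorphism. The implicit function theorem gives a smooth, locally unique solution $y=\mathcal Z(s,e)$. Its derivatives of order at most $N+1$ are bounded near $(0,0)$. We set $u_e:=u^0+e+\mathcal Z(0,e)$. Uniqueness among classical solutions follows from the monotonicity of $S$ and Gr\"onwall's inequality.

For small $s\geq0$, the delayed field $z(\cdot-s)$ solves the equation with parameter $s$ and datum $e(\cdot-s)$. By local uniqueness,
$$(u_e-u^0)(\cdot-s)=e(\cdot-s)+\mathcal Z\big(s,e(\cdot-s)\big).$$
If $e$ is smooth, the right-hand side is smooth in $s$ with values in $X$. Differentiating at $s=0$ gives \eqref{tame}.
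\end{proof}

For $g\in\mathcal G$, let $\EE g$ be the solution of the standard stationary Stokes problem with boundary value $g$. Then $\norm{\EE g}_{H^{2\ell+2}(\Omega)}\leq C\norm{g}_{C^{2\ell+2}}$. By \eqref{delta}, the fields $e_k:=\EE f_k$ satisfy
\begin{equation}\label{ek}
\norm{\pd_t^ie_k}_X\leq C\delta_k^{N-\ell-2-i},\qquad 0\leq i\leq N+1.
\end{equation}
In particular $\sum_k\norm{e_k}_X<\infty$. We choose $\eps_0$ so that $\eps_0\sum_k\norm{e_k}_X$ is less than the radius of $\mathbb B$.

\subsection{Linearizations contained in one measurement}
Fix $0<\eps<\eps_0$. Let $u$ be the solution with input $\eps f_*$, and $u^k$ the solution with input $\eps\sum_{i<k}f_i$. Then $u^k\to u$ in $C^8(\overline Q)$. Let $v_k$ and $v_k'$ solve the linearized equation at $u^k$, with zero initial values and with the boundary values
$$\rho\big((t-t_k)/\delta_k\big)g_k\quad\text{and}\quad\rho\big((t-t_k')/\delta_k\big)g_k',$$
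respectively. For a function $Y$ of time, we write
$$\langle Y\rangle_k:=\int_0^1\rho(1-s)Y(t_k+\delta_ks)\,ds,\qquad\langle Y\rangle_k':=\int_0^1\rho(1-s)Y(t_k'+\delta_ks)\,ds.$$
An \emph{observable} is an expression
$$\mathcal Y[u](t)=\int_\Omega\Psi(t,x,u,\nabla u,\pd_tu)\,dx$$
with $\Psi$ smooth. Its derivative with respect to $u$ is denoted by $\mathcal Y'[u]$. The main example is the traction tested against $g\in\mathcal G$, because
\begin{equation}\label{traction}
\mathcal Y_g[u]:=\int_\Gamma\sigma\nu\cdot g=\int_\Omega\big[(\pd_tu+u\cdot\nabla u-F)\cdot\EE g+S(t,x,Du):D\EE g\big]\,dx.
\end{equation}

\begin{lem}\label{l_extract}
For every observable, as $k\to\infty$,
\begin{align*}
\eps^{-1}\delta_k^{-N}\langle\mathcal Y[u]\rangle_k&=\langle\mathcal Y'[u^k]v_k\rangle_k+o(1),\\
\eps^{-1}\delta_k^{-N}\langle\mathcal Y[u]\rangle_k'&=\langle\mathcal Y'[u^k](v_k+v_k')\rangle_k'+o(1).
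\end{align*}
\end{lem}

\begin{proof}
The map $e\mapsto\mathcal Y[u_e]\in C([0,T])$ has bounded first and second derivatives on $\mathbb B$. Hence, uniformly in $t$,
$$\mathcal Y[u]=\mathcal Y[u^k]+\eps\delta_k^N\,\mathcal Y'[u^k](v_k+v_k')+O\Big(\norm{e_k}_X^2+\sum_{i>k}\norm{e_i}_X\Big).$$
The remainder is $o(\delta_k^N)$ by \eqref{ek} and \eqref{delta}, since $2(N-\ell-2)=N+1$.

By \eqref{tame} and \eqref{ek}, we have $|\pd_t^{N+1}\mathcal Y[u^k]|\leq C\delta_{k-1}^{-A}$ with $C$ and $A$ independent of $k$. Since $\rho=\eta^{(N+1)}$, integration by parts bounds both averages of $\mathcal Y[u^k]$ by $C\delta_k^{N+1}\delta_{k-1}^{-A}$. This is $o(\delta_k^N)$ by \eqref{delta}. Finally, $v_k'=0$ for $t\leq t_k'$, and $t_k+\delta_k\leq t_k'$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{sec_t1}

For $g\in\mathcal G$, let $h_g$ be the harmonic function in $\Omega$ with $\pd_\nu h_g=g\cdot\nu$ and mean zero. The field $g-\nabla h_g$ is tangent to $\pd\Omega$, and we put
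$$[g]:=\norm{g-\nabla h_g}_{L^2(\pd\Omega)}.$$
Let $\mathcal H$ be the space of all functions $h_g+\mathrm{const}$. For a vector field $w$, we write
$$\omega_w(\xi,\xi'):=\sum_{i,j}(\pd_iw_j-\pd_jw_i)\,\xi_i\xi_j'.$$
We deduce Theorem \ref{t1} from the next two propositions, whose proofs are given in Sections \ref{sec_asym} and \ref{sec_dense}.

\begin{prop}\label{p_asym}
Fix a configuration, a rational $t_0\in(0,T)$ and $g,g'\in\mathcal G_0$. Let $k\to\infty$ through the indices with $(t_k,g_k,g_k')=(t_0,g,g')$, and set
$$\Pi_k:=\eps^{-1}\delta_k^{-N}\langle\mathcal Y_{g'}[u]\rangle_k,\qquad\Pi_k':=\eps^{-1}\delta_k^{-N}\langle\mathcal Y_{g}[u]\rangle_k'.$$
Then
\begin{equation}\label{lead}
\lim\delta_k\Pi_k=\kappa_1\int_\Gamma h_g\;g'\cdot\nu
\end{equation}
and
\begin{equation}\label{anti}
\limsup\Big|\Pi_k-\Pi_k'-2\kappa_0\int_\Omega\omega_{u(t_0)}(\nabla h_g,\nabla h_{g'})\,dx-\mathcal B\Big|\leq C\,[g]\,[g'].
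\end{equation}
Here $C$ is independent of $g$ and $g'$. The number $\mathcal B$ depends on the configuration only through $\Omega$ and $u(t_0,\cdot)|_\Gamma$.
\end{prop}

\begin{prop}\label{p_dense}
Let $w\in C^1(\overline\Omega;\R^n)$ satisfy $\dv w=0$ and $w|_\Gamma=0$. Suppose that
\begin{equation}\label{ineq}
\Big|\int_\Omega\omega_w(\nabla h_g,\nabla h_{g'})\,dx\Big|\leq C\,[g]\,[g'],\qquad g,g'\in\mathcal G.
\end{equation}
Then $w=0$.
\end{prop}

We also need a standard Runge property.

\begin{lem}\label{l_runge}
Let $x_0\in\Omega$. Every finite jet at $x_0$ of a harmonic function is the jet of an element of $\mathcal H$.
\end{lem}

\begin{proof}
Let $\Lambda$ be a distribution supported at $x_0$ that annihilates $\mathcal H$. It annihilates constants, so we can solve $-\Delta\phi=\Lambda$ with $\pd_\nu\phi=0$. Green's formula gives $\int_\Gamma\phi\,\pd_\nu h=0$ for all $h\in\mathcal H$, so $\phi$ equals a constant $c$ on $\Gamma$. By unique continuation, $\phi-c$ is supported at $x_0$. Thus $\Lambda=-\Delta(\phi-c)$ annihilates every function harmonic near $x_0$.
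\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Fix a rational $t_0\in J$ and $g,g'\in\mathcal G_0$. By \eqref{data}, for large $k$ the numbers $\Pi_k$ and $\Pi_k'$ are the same for both configurations.

\smallskip
\textbf{Step 1. Determination of the domain.}
Let $h_g^{(j)}$ be the function $h_g$ for $\Omega_j$. By \eqref{lead} and density, $h_g^{(1)}-h_g^{(2)}$ is constant on $\Gamma$ for every $g\in\mathcal G$. The normal derivatives agree on $\Gamma$ as well. By unique continuation, $\nabla h_g^{(1)}=\nabla h_g^{(2)}$ in the component $O$ of $\Omega_1\cap\Omega_2$ that contains $\Omega_*\cap\mathcal U$.

Suppose that $O\neq\Omega_2$, and pick $x_0\in\pd O\cap\Omega_2$. Then $x_0\in\pd\Omega_1\setminus\Gamma$. If $\nu_1$ is the normal to $\pd\Omega_1$, continuity gives
$$\nu_1(x_0)\cdot\nabla h_g^{(2)}(x_0)=\nu_1(x_0)\cdot\nabla h_g^{(1)}(x_0)=0,\qquad g\in\mathcal G.$$
This contradicts Lemma \ref{l_runge} in $\Omega_2$. Hence $O=\Omega_2$, and by symmetry $O=\Omega_1$.

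\smallskip
\textbf{Step 2. The gauge function vanishes.}
Let $w:=(u_1-u_2)(t_0,\cdot)$. It is divergence free and vanishes on $\Gamma$. By Step 1, the number $\mathcal B$ is the same for both configurations. Subtracting the two estimates \eqref{anti} gives \eqref{ineq} for $g,g'\in\mathcal G_0$. Both sides of \eqref{ineq} are continuous for the $C^1$ norms of $g$ and $g'$, so it holds on all of $\mathcal G$. Proposition \ref{p_dense} gives $w=0$. The rational times are dense in $J$, and the theorem follows.
\end{proof}

\section{Proof of Proposition \ref{p_asym}}\label{sec_asym}

In this section $k$ runs through the indices in Proposition \ref{p_asym}, and $\delta:=\delta_k$. We write $(\cdot,\cdot)$ and $\norm{\cdot}$ for the inner product and norm of $L^2(\Omega)$. With $\HH_k:=\pd_E^2W(t,x,Du^k)$, define
$$\mathcal A(v,b):=\int_\Omega\HH_kDv:Db,\qquad\mathcal K(v,b):=\int_\Omega(u^k\cdot\nabla v+v\cdot\nabla u^k)\cdot b.$$
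Let $\mathcal A_0$ be the form $\mathcal A$ at time $t_k$. The forms $\mathcal A$ and $\mathcal A_0$ are symmetric. By Korn's inequality they are coercive on $V$, uniformly in $k$.

We work on one of the two \emph{windows} $t=t_*+\delta s$, $0<s<1$, where $t_*\in\{t_k,t_k'\}$. On either window,
\begin{equation}\label{freeze}
|\HH_k(t,x)-\HH_k(t_k,x)|\leq C\delta^{3/4},
\end{equation}
and $u^k(t,\cdot)\to u(t_0,\cdot)$ in $C^1(\overline\Omega)$ uniformly in $s$.

\subsection{Construction of the special solutions}
For $\gamma\in\mathcal G$, let $v_\gamma$ be the divergence free field that vanishes at $s=0$, equals $\rho(s)\gamma$ on $\pd\Omega$, and satisfies
\begin{equation}\label{weak}
(\pd_sv_\gamma,y)+\delta\,\mathcal A(v_\gamma,y)+\delta\,\mathcal K(v_\gamma,y)=0,\qquad y\in V.
\end{equation}
Thus $v_k=v_g$ on the first window and $v_k'=v_{g'}$ on the second. Let $a_\gamma$ solve the same problem with $\mathcal A$ replaced by $\mathcal A_0$ and $\mathcal K$ omitted. As a function of $(s,x)$, the field $a_\gamma$ is the same for both windows.

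\begin{lem}\label{l_layer}
Write $v_\gamma=\rho(s)\nabla h_\gamma+r$. Then, with $C$ independent of $\gamma$,
\begin{equation}\label{layer}
\limsup\Big(\delta^{-1/4}\sup_{0\leq s\leq1}\norm{r}+\delta^{1/4}\norm{r}_{L^2(0,1;H^1(\Omega))}\Big)\leq C\,[\gamma].
\end{equation}
The same holds for $a_\gamma-\rho\nabla h_\gamma$ and for $\pd_sa_\gamma-\rho'\nabla h_\gamma$.
\end{lem}

\begin{proof}
Let $d$ be the distance to $\pd\Omega$. Extend the tangential field $\tau:=(\gamma-\nabla h_\gamma)|_{\pd\Omega}$ to a collar so that it is constant along normals. Then $\tau\cdot\nabla d=0$. Take $\psi\in C_c^\infty([0,1))$ with $\psi(0)=0$ and $\psi'(0)=1$, and set
$$z_i:=\sum_j\pd_j\Big[\sqrt\delta\,\psi(d/\sqrt\delta)\,(\tau_i\,\pd_jd-\tau_j\,\pd_id)\Big].$$
The bracket is antisymmetric, so $\dv z=0$. Moreover,
$$z=\psi'(d/\sqrt\delta)\,\tau+\sqrt\delta\,\psi(d/\sqrt\delta)\,\tilde\tau$$
with a smooth field $\tilde\tau$ independent of $\delta$. Hence $z=\tau$ on $\pd\Omega$ and
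\begin{equation}\label{kato}
\delta^{-1/4}\norm{z}+\delta^{1/4}\norm{\nabla z}\leq C\,[\gamma]+o(1).
\end{equation}

The field $y:=r-\rho z$ takes values in $V$ and vanishes at $s=0$. Since $\nabla h_\gamma$ is orthogonal to $V$, testing \eqref{weak} with $y$ gives
$$\tfrac12\pd_s\norm y^2+\delta(\mathcal A+\mathcal K)(y,y)=-\rho'(z,y)-\delta\rho\,(\mathcal A+\mathcal K)(\nabla h_\gamma+z,y).$$
We have $|\mathcal K(v,y)|\leq C\norm v_{H^1}\norm y$. Coercivity and Gr\"onwall's inequality on $(0,1)$ therefore yield
$$\sup_s\norm y^2+\delta\int_0^1\norm{\nabla y}^2ds\leq C\big(\norm z^2+\delta\norm{\nabla h_\gamma+z}_{H^1}^2\big).$$
Together with \eqref{kato}, this proves \eqref{layer}. The proof for $a_\gamma$ is identical, and $\pd_sa_\gamma$ solves the same problem as $a_\gamma$ with $\rho'$ in place of $\rho$.
\end{proof}

\subsection{Completion of the proof of Proposition \ref{p_asym}}
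For $\gamma,\gamma'\in\mathcal G$ and either window, put
$$P(\gamma,\gamma'):=\int_0^1\rho(1-s)\big[\delta^{-1}(\pd_sv_\gamma,\EE\gamma')+(\mathcal A+\mathcal K)(v_\gamma,\EE\gamma')\big]\,ds.$$
The bracket is the linearization of \eqref{traction}. Lemma \ref{l_extract}, together with Lemma \ref{l_tail} of the appendix, gives
\begin{equation}\label{PiP}
\Pi_k=P(g,g')+o(1),\qquad\Pi_k'=P(g',g)+o(1),
\end{equation}
where $P$ is computed on the first and on the second window, respectively.

\smallskip
\textbf{Step 1. The reciprocal part.}
Let $b(s):=a_{\gamma'}(1-s)$. Since $b-\rho(1-s)\EE\gamma'\in V$, equation \eqref{weak} shows that
$$P(\gamma,\gamma')=\int_0^1\big[\delta^{-1}(\pd_sv_\gamma,b)+(\mathcal A+\mathcal K)(v_\gamma,b)\big]\,ds.$$
The field $y:=v_\gamma-a_\gamma$ takes values in $V$ and vanishes at $s=0$, while $b(1)=0$. Integrating by parts in $s$ and using the equation of $a_{\gamma'}$, we get
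$$\int_0^1\big[\delta^{-1}(\pd_sy,b)+\mathcal A_0(y,b)\big]\,ds=0.$$
By \eqref{freeze} and Lemma \ref{l_layer}, we also have
$$\int_0^1(\mathcal A-\mathcal A_0)(v_\gamma,b)\,ds=O(\delta^{3/4}\delta^{-1/2}).$$
Therefore
\begin{equation}\label{split}
P(\gamma,\gamma')=\mathcal E(\gamma,\gamma')+\int_0^1\mathcal K(v_\gamma,b)\,ds+o(1),
\end{equation}
where
$$\mathcal E(\gamma,\gamma'):=\int_0^1\big[\delta^{-1}\big((\pd_sa_\gamma)(s),a_{\gamma'}(1-s)\big)+\mathcal A_0\big(a_\gamma(s),a_{\gamma'}(1-s)\big)\big]\,ds.$$

The form $\mathcal E$ does not depend on the window. It is symmetric: integrate the first term by parts, using $a_\gamma(0)=a_{\gamma'}(0)=0$, and replace $s$ by $1-s$. Lemma \ref{l_layer} also gives
\begin{equation}\label{Elead}
\delta\,\mathcal E(\gamma,\gamma')\to\kappa_1(\nabla h_\gamma,\nabla h_{\gamma'})=\kappa_1\int_\Gamma h_\gamma\;\gamma'\cdot\nu.
\end{equation}

\smallskip
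\textbf{Step 2. The convective part.}
Abbreviate $h=h_\gamma$, $h'=h_{\gamma'}$ and $U=u(t_0,\cdot)$. Write $v_\gamma=\rho(s)\nabla h+r$ and $b=\rho(1-s)\nabla h'+r'$. The integral of $\mathcal K(v_\gamma,b)$ splits into four terms.

The first is the interaction of the two potential flows. Using the symmetry of $\nabla^2h$ and $\Delta h'=0$, one integration by parts gives
$$\int_\Omega\big(U\cdot\nabla(\nabla h)+\nabla h\cdot\nabla U\big)\cdot\nabla h'=\int_\Omega\omega_U(\nabla h,\nabla h')+\int_\Gamma(U\cdot\nabla h)\,\gamma'\cdot\nu.$$
This term therefore converges to $\kappa_0$ times the right-hand side.

The second term, $\int_0^1\mathcal K(\rho\nabla h,r')\,ds$, tends to $0$ because $\sup_s\norm{r'}\to0$.

In the third term we move the derivative off $r$, whose boundary value is $\rho(s)(\gamma-\nabla h)$. This gives
$$\int_0^1\rho(1-s)\,\mathcal K(r,\nabla h')\,ds\to\kappa_0\int_{\pd\Omega}(U\cdot\nu)(\gamma-\nabla h)\cdot\nabla h'.$$
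Replacing $\nabla h'$ by $\gamma'$ changes the limit by at most $C[\gamma][\gamma']$.

For the fourth term, Lemma \ref{l_layer} gives
$$\limsup\Big|\int_0^1\mathcal K(r,r')\,ds\Big|\leq C\limsup\norm{r}_{L^2(0,1;H^1)}\sup_s\norm{r'}\leq C[\gamma][\gamma'].$$

Now set
$$\mathcal B_0(\gamma,\gamma'):=\int_\Gamma\big[(U\cdot\nabla h)\,\gamma'\cdot\nu+(U\cdot\nu)(\gamma-\nabla h)\cdot\gamma'\big].$$
Combining the four terms with \eqref{split}, we obtain on either window
$$\limsup\Big|P(\gamma,\gamma')-\mathcal E(\gamma,\gamma')-\kappa_0\int_\Omega\omega_U(\nabla h,\nabla h')-\kappa_0\mathcal B_0(\gamma,\gamma')\Big|\leq C[\gamma][\gamma'].$$
With \eqref{PiP} and \eqref{Elead}, this proves \eqref{lead}. Next apply the estimate to $(g,g')$ and to $(g',g)$, and subtract. The symmetric form $\mathcal E$ cancels and the antisymmetric form $\omega_U$ doubles. We obtain \eqref{anti} with $\mathcal B=\kappa_0(\mathcal B_0(g,g')-\mathcal B_0(g',g))$. \qed

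\section{Proof of Proposition \ref{p_dense}}\label{sec_dense}

We write $\omega=\omega_w$ and $\omega_{ij}=\pd_iw_j-\pd_jw_i$. All bilinear forms are extended complex bilinearly. We shall use Helgason's support theorem \cite[Chapter I, Theorem 2.6]{He}. It states that a compactly supported continuous function on $\R^n$ vanishes for $|x|>r$ if its integral over every hyperplane at distance greater than $r$ from the origin is zero. By mollification, it also holds for compactly supported distributions.

\smallskip
\textbf{Step 1. Moving the sources into the domain.}
Choose $\chi\in C_c^\infty(\Gamma;[0,1])$ equal to $1$ on a nonempty open set $\Gamma_0$, and put $\Gamma_1:=\pd\Omega\setminus\Gamma_0$. For $h\in\mathcal H$, the field $g=(\pd_\nu h)\nu+\chi\nabla_{\tan}h$ belongs to $\mathcal G$. It satisfies $\nabla h_g=\nabla h$ and $[g]\leq\norm{\nabla h}_{L^2(\Gamma_1)}$. By \eqref{ineq}, there is thus a bounded bilinear form $\mathcal R$ on $L^2(\Gamma_1;\R^n)$ such that
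\begin{equation}\label{R}
\int_\Omega\omega(\nabla h,\nabla h')\,dx=\mathcal R(\nabla h,\nabla h'),\qquad h,h'\in\mathcal H.
\end{equation}
Indeed, this formula defines a bounded form on the space of traces, and we extend it by continuity and orthogonal projection.

Push a small, relatively compact piece of $\Gamma_0$ outwards. This produces a smooth connected domain $\widetilde\Omega\supset\Omega$ with $\Gamma_1\subset\pd\widetilde\Omega$. Let $B$ be a ball in $\widetilde\Omega\setminus\overline\Omega$. Extend $w$ and $\omega$ by zero to $\R^n$. Since $w|_\Gamma=0$, the relations $\dv w=0$ and $\omega=dw$ hold in $\widetilde\Omega$.

Let $\Phi$ be the fundamental solution of $-\Delta$. Fix a smooth function $\psi$ of integral $1$ supported in $\pd\widetilde\Omega\setminus\pd\Omega$. For $y\in\widetilde\Omega$, let
$$G_y=\Phi(\cdot-y)+H_y,$$
where $H_y$ is harmonic in $\widetilde\Omega$, has mean zero, and is chosen so that $\pd_\nu G_y=-\psi$ on $\pd\widetilde\Omega$. The function $H_y$ depends harmonically on $y$. For $y\in B$ we have $G_y|_\Omega\in\mathcal H$.

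Let $K$ be the support of $\omega$ in $\widetilde\Omega$, and let $O$ be the component of $\widetilde\Omega\setminus K$ containing $B$. Both sides of
\begin{equation}\label{GG}
\int\omega(\nabla G_y,\nabla G_{y'})\,dx=\mathcal R(\nabla G_y,\nabla G_{y'})
\end{equation}
are harmonic in $y\in O$ and in $y'\in O$. They agree on $B\times B$ by \eqref{R}, and hence on $O\times O$.

Suppose that $K\neq\emptyset$. Then $\pd O$ meets $\widetilde\Omega$ at a point of $K$. Choose a point of $O$ close to it as the origin. We may then fix $R$ with
$$0<r:=\operatorname{dist}(0,K)<R<\operatorname{dist}(0,\pd\widetilde\Omega).$$
We will show that $\omega=0$ for $|x|<\sqrt{rR}$, which contradicts the definition of $r$.

\smallskip
\textbf{Step 2. A moment estimate.}
Let $\theta_1,\theta_2\in\R^n$ be orthonormal and put $\zeta=\theta_1+i\theta_2$. Since $\zeta\cdot\zeta=0$, for each $m\geq1$ there is a constant $c_m\neq0$ such that
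$$(\zeta\cdot\nabla_y)^mG_y\big|_{y=0}=c_m(P_m+Q_m),\qquad P_m:=(\zeta\cdot x)^m|x|^{2-n-2m}.$$
Here $Q_m$ is harmonic in $\widetilde\Omega$, and $\pd_\nu Q_m=-\pd_\nu P_m$ on $\pd\widetilde\Omega$.

We have $|\zeta\cdot x|\leq|x|$, and $\pd\widetilde\Omega$ lies strictly outside the closed ball of radius $R$. Hence $\norm{P_m}_{C^3}=O(R^{-m})$ near $\pd\widetilde\Omega$, and Schauder estimates give $|\nabla Q_m|\leq CR^{-m}$ on $\widetilde\Omega$. On the support of $\omega$ we have $|\nabla P_m|\leq Cmr^{-m}$. Differentiating \eqref{GG} at $y=y'=0$ therefore shows that, for each fixed $j\geq0$,
\begin{equation}\label{mom}
\int\omega(\nabla P_{m+j},\nabla\overline{P_m})\,dx=O\big(m\,(rR)^{-m}\big),\qquad m\to\infty.
\end{equation}

\smallskip
\textbf{Step 3. The Kelvin transform.}
Let $A$ be the distributional one-form on $\R^n$ with components $A_j=\sum_i\pd_i\omega_{ij}$. Its support is a compact subset of $\{|x|\geq r\}$. By the antisymmetry of $\omega$, for functions $P,P'$ that are smooth away from $0$,
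$$2\int\omega(\nabla P,\nabla P')\,dx=\langle A,\,P'dP-P\,dP'\rangle.$$

Let $\widetilde A$ be the pullback of $A$ by the inversion $x=\tilde x/|\tilde x|^2$, and put $Z:=\zeta\cdot\tilde x$. Then $P_m=|x|^{2-n}Z^m$. The factor $|x|^{2-n}$ comes out of $P'dP-P\,dP'$ as $|x|^{4-2n}=|\tilde x|^{2n-4}$. It cancels against the Jacobian $|\tilde x|^{-2n}$ and the factor $|\tilde x|^4$ by which the product of two one-forms transforms.

In the coordinates dual to $\theta_1,\theta_2$, the function $\phi=Z^{m+j}\overline Z^{m}$ satisfies
$$\overline Z^m\,dZ^{m+j}-Z^{m+j}\,d\overline Z^m=i\,(\pd_1\phi\,d\tilde x_2-\pd_2\phi\,d\tilde x_1).$$
Let $\beta:=d\widetilde A(\theta_1,\theta_2)$, which is a real distribution with compact support. Then \eqref{mom} becomes
\begin{equation}\label{mom2}
\langle\beta,\,Z^j|Z|^{2m}\rangle=O\big(m\,(rR)^{-m}\big).
\end{equation}

\smallskip
\textbf{Step 4. The support of $d\widetilde A$.}
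Put $r_*:=(rR)^{-1/2}$. The formula $\phi\mapsto\langle\beta,Z^j\phi(|Z|^2)\rangle$ defines a compactly supported distribution on $\R$, whose moments are given by \eqref{mom2}. The Laurent series of its Cauchy transform thus converges for $|\lambda|>r_*^2$. The Cauchy transform has no jump across $(r_*^2,\infty)$, so the distribution vanishes there. By conjugation, the same is true with $\overline Z^j$ in place of $Z^j$.

Expanding in a Fourier series in $\arg Z$, we get $\langle\beta,\phi(Z)\rangle=0$ for every smooth $\phi$ supported in $\{|Z|>r_*\}$. In particular, the Radon transform of $d\widetilde A(\theta_1,\theta_2)$ vanishes on the hyperplanes $\theta_1\cdot\tilde x=s$ with $|s|>r_*$. This holds for every $\theta_2\perp\theta_1$.

If $\theta_2,\theta_3\perp\theta_1$, then $d\widetilde A(\theta_2,\theta_3)$ is a sum of derivatives tangent to these hyperplanes, so its Radon transform vanishes on all of them. Consequently, the Radon transform of each Cartesian component of $d\widetilde A$ vanishes on all hyperplanes at distance greater than $r_*$ from the origin. The support theorem gives $d\widetilde A=0$ for $|\tilde x|>r_*$. In other words, $dA=0$ for $|x|<\sqrt{rR}$.

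This ball lies in $\widetilde\Omega$, where $\omega$ is closed and therefore $dA=\Delta\omega$. So $\omega$ is harmonic for $|x|<\sqrt{rR}$. It vanishes for $|x|<r$, and hence in the whole ball. This is the required contradiction.

We conclude that $\omega=0$ in $\widetilde\Omega$. Thus $w$ is harmonic in $\widetilde\Omega$ and vanishes in $B$, so $w=0$. \qed

\section{Determination of the force}\label{sec_force}

By Theorem \ref{t1}, the two configurations have the same domain $\Omega$ and the same velocity $u$ for $t\in J$.

\begin{proof}[Proof of Theorem \ref{t2}]
We use only that $S_1(t,x,Du)=S_2(t,x,Du)$ in $J\times\Omega$. Subtracting the two equations gives $F_1-F_2=\nabla(p_1-p_2)$. By \eqref{data}, the function $\pi:=p_1-p_2+c(t)$ vanishes on $J\times\Gamma$. It is smooth because its gradient is.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
Fix a rational $t_0\in J$. At time $t_0$,
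$$\HH:=\pd_E^2(W_1-W_2)(t_0,x,Du)=\alpha\,\mathrm{Id}+\alpha_1\,Du\otimes Du,$$
where $\alpha=2(\mu_1-\mu_2)(t_0,x,|Du|^2)$ and $\alpha_1$ is a scalar function. By continuity in time and the preceding proof, it suffices to show that $\alpha=0$.

\smallskip
\textbf{Step 1. An integral identity.}
Let $\varphi=\dv\Xi$, where $\Xi\in C_c^\infty(\Omega\cup\mathcal U)$ is an antisymmetric matrix field. Then $\dv\varphi=0$ and $\varphi|_{\pd\Omega}\in\mathcal G$. Testing both equations with $\varphi$ and using \eqref{data}, we see that the observable
$$\int_\Omega\big[(S_1-S_2)(t,x,Du):D\varphi-(F_1-F_2)\cdot\varphi\big]\,dx$$
vanishes for $t\in J$. Apply Lemma \ref{l_extract} to the first configuration, along indices with $t_k=t_0$ and $g_k=g\in\mathcal G_0$. We get
$$\Big\langle\int_\Omega\pd_E^2(W_1-W_2)(t,x,Du^k)Dv_k:D\varphi\,dx\Big\rangle_k\to0.$$
Write $v_k=\rho\nabla h_g+r$, and integrate by parts in the term containing $r$. By Lemma \ref{l_layer}, $r\to0$ in $L^2(\Omega)$, while $r=\rho\,(g-\nabla h_g)$ on $\pd\Omega$. Since $\kappa_0\neq0$, we obtain
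\begin{equation}\label{visc}
\int_\Omega\HH\nabla^2h_g:D\varphi\,dx+\int_\Gamma(\HH D\varphi)\nu\cdot(g-\nabla h_g)=0.
\end{equation}
By density, this holds for all $g\in\mathcal G$.

\smallskip
\textbf{Step 2. The interior.}
Taking $\Xi$ supported in $\Omega$ shows that $\dv(\HH\nabla^2h)$ is curl free for all $h\in\mathcal H$. By Lemma \ref{l_runge}, the same is true for every harmonic $h$. Take $h=e^{\lambda\xi\cdot x}$ with $\xi\in\mathbb C^n$ and $\xi\cdot\xi=0$. The coefficient of $\lambda^4$ gives
$$\alpha_1\,(\xi\cdot Du\,\xi)\;\xi\wedge(Du\,\xi)=0.$$
If $Du\neq0$ at a point, then this trace-free matrix has orthonormal eigenvectors $\theta_1,\theta_2$ with different eigenvalues. The choice $\xi=\theta_1+i\theta_2$ gives $\alpha_1=0$ at that point. Hence $\HH=\alpha\,\mathrm{Id}$.

The curl of $\dv(\alpha\nabla^2h)=\nabla^2h\,\nabla\alpha$ is the commutator of $\nabla^2\alpha$ and $\nabla^2h$. So $\nabla^2\alpha$ commutes with all of $\mathbb S$, and $\nabla^2\alpha=2aI$ for some function $a$. For $i\neq j$ we have $2\pd_ja=\pd_j\pd_i^2\alpha=\pd_i(\pd_i\pd_j\alpha)=0$. Thus $a$ is constant.

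\smallskip
\textbf{Step 3. The boundary.}
If $g$ is tangential, then $h_g=0$. So \eqref{visc} says that $\alpha\,(D\varphi)\nu$ is normal to $\Gamma$. The value of $D\varphi$ at a given point of $\Gamma$ can be any element of $\mathbb S$. Therefore $\alpha=0$ on $\Gamma$.

For $h\in\mathcal H$, put $q_h:=\nabla\alpha\cdot\nabla h-2ah$, so that $\nabla q_h=\nabla^2h\,\nabla\alpha$. Then \eqref{visc} becomes
$$0=\int_\Omega\varphi\cdot\nabla q_h\,dx=\int_\Gamma\sum_{i,j}\Xi_{ij}\,\nu_j\,\pd_iq_h.$$
It follows that $q_h=\pd_\nu\alpha\,\pd_\nu h-2ah$ is locally constant on $\Gamma$.

Choose a nonconstant $h\in\mathcal H$ whose normal derivative vanishes on some open part of $\Gamma$. If $a\neq0$, then $h$ is locally constant there, which contradicts unique continuation. So $a=0$, and $\alpha$ is an affine function that vanishes on $\Gamma$. If $\nabla\alpha\neq0$, then $\pd_\nu\alpha$ is locally a nonzero constant on $\Gamma$. This would make $\pd_\nu h$ locally constant on $\Gamma$ for every $h\in\mathcal H$, which is false. Hence $\alpha=0$.
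\end{proof}

\appendix
\section{Separation of the two pulses}\label{app}

\begin{lem}\label{l_tail}
With the notation of Section \ref{sec_asym}, we have
$$\langle\mathcal Y_g'[u^k]v_k\rangle_k'=O(\delta^{1/4}).$$
\end{lem}

\begin{proof}
Write $v=v_k$ and $\vartheta=t-t_k-\delta$. All norms below are taken over $t_k+\delta<t<T$, where $v$ vanishes on $\pd\Omega$. By Lemma \ref{l_layer}, $v(t_k+\delta)$ is bounded in $L^2(\Omega)$. The energy estimate then gives $\norm v_{L^2L^2}\leq C$. We claim that
\begin{equation}\label{smoothing}
\norm{\vartheta^{i+1}\pd_t^{i+1}v}_{L^2L^2}+\norm{\vartheta^{i+1}\pd_t^iv}_{L^2H^2}\leq C,\qquad0\leq i\leq6.
\end{equation}

Let $L$ be the operator \eqref{L} for the linearization at $u^k$. Let $L^{(j)}$ be obtained by differentiating its coefficients $j$ times in $t$. Since $u^k$ is bounded in $C^8(\overline Q)$, the operators $L^{(j)}:H^2\to L^2$ are uniformly bounded for $j\leq6$. The field $\vartheta^{i+1}\pd_t^iv$ has zero initial and boundary values. It solves the linear system with source
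$$(i+1)\vartheta^i\pd_t^iv-\vartheta^{i+1}\sum_{j<i}\binom ijL^{(i-j)}\pd_t^jv.$$
So \eqref{smoothing} follows from \eqref{maxreg} by induction on $i$.

The function $Y:=\mathcal Y_g'[u^k]v=(\pd_tv,\EE g)+(\mathcal A+\mathcal K)(v,\EE g)$ therefore satisfies $\norm{\vartheta^7\pd_t^6Y}_{L^2}\leq C$. On the second window, $\vartheta\geq\delta^{3/4}/2$ for large $k$. Six integrations by parts and the Cauchy--Schwarz inequality give
$$|\langle Y\rangle_k'|\leq C\delta^6\,\delta^{-1/2}\,\delta^{-21/4}=C\delta^{1/4}.\qedhere$$
\end{proof}

\end{document}
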